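# A Short Proof of Non-Redundant Clause Learning for the Bernays-Schönfinkel Fragment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alagi and Weidenbach showed that regular runs of their calculus NRCL learn only non-redundant clauses and decide the Bernays-Schönfinkel fragment. We give a simpler proof of both statements. We measure a false ground clause by the trail positions of its two most recently falsified literals. At a conflict, one threshold on this measure separates an instance of the learned clause from all false instances of the known clauses. This yields non-redundancy. It also bounds the number of clauses learned from the initial state by $2\cdot 3^h$, where $h$ is the number of ground atoms, and so replaces the use of Higman's Lemma in the termination proof.

## 1 Introduction

The Bernays-Schönfinkel fragment, BS for short, consists of the first-order clause sets whose only function symbols are constants. Its satisfiability problem is NEXPTIME-complete [11].

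The calculus NRCL of Alagi and Weidenbach [1] lifts conflict-driven clause learning (CDCL) to BS. Its trail consists of constrained literals, so one assignment may define many ground atoms. The main result of [1] has two parts. No clause learned in a regular run is redundant in the ordering induced by the trail [1, Theorem 6.2], and regular runs decide BS [1, Corollary 7.6].

The original proof first establishes invariants on the top-level literals of reason clauses and of intermediate conflict clauses. It then analyses conflicts that directly follow a decision, and finally distinguishes cases by the course of conflict resolution. Termination is derived from non-redundancy, the admissibility of subsumption, and Higman's Lemma. Later calculi [6, 8, 9] have shorter proofs, but they use ground trails and exclude situations that occur in NRCL.

In this paper, we prove both parts for NRCL itself from one inequality. Let the *rank* of a false ground clause be the pair of the two largest trail positions of its literals. Suppose the trail at a conflict has length $n$ and its last decision is at position $m$. Then, lexicographically,

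$$\operatorname{rank}(E)\;<\;(n,m)\;\le\;\operatorname{rank}(D)$$

for some false instance $E$ of the learned clause and every false instance $D$ of a known clause. The right inequality restates regularity. The left one comes from the side conditions of the rule that learns the clause. We need no invariant on top-level literals and no well-quasi-ordering.

Sections 2 and 3 recall the definitions and the rules. Sections 4 and 5 cover soundness and regular runs. Section 6 proves non-redundancy, and Section 7 proves termination and completeness. We discuss earlier work in Section 8 and conclude in Section 9. No result of [1] is assumed.

## 2 Preliminaries

### 2.1 Basic Definitions

We fix a finite BS signature without equality that has at least one constant, and a finite clause set $N$. Let $h$ be the number of ground atoms. Clauses are multisets, and literals are always counted with multiplicity. We write $\bot$ for the empty clause, $\neg L$ for the complement of $L$, and $\operatorname{gnd}$ for the set of ground instances.

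### 2.2 Constraints and Constrained Literals

A *constraint* $\pi$ is a conjunction of disequations $\vec s\neq\vec t$ between tuples of terms. The variables of each $\vec t$ are local and are not affected by substitutions. A grounding substitution $\delta$ *solves* $\pi$ if no $\vec s\delta$ is an instance of the corresponding $\vec t$. Thus every $\delta$ solves the empty conjunction $\top$, and $\delta$ solves $\pi\theta$ iff $\theta\delta$ solves $\pi$. For a literal or clause $e$, put

$$\operatorname{gnd}(e;\pi)=\{e\delta\mid \delta\text{ solves }\pi\}.$$

### 2.3 Model Representation

An *assignment* is either a *decision* $(L;\pi)$ or a *deduced literal* $(L\cdot\sigma;\pi)^{C\lor L}$ with *reason* $C\lor L$. For decisions we let $\sigma$ be the identity. The assignment makes the literals in $\operatorname{gnd}(L\sigma;\pi)$ true, *falsifies* their complements, and *defines* their atoms.

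A *trail* $\Gamma=\ell_1,\dots,\ell_n$ is a sequence of assignments that define pairwise disjoint sets of atoms. Its prefix of length $i$ is $\Gamma_i$, and $I_\Gamma$ is the Herbrand interpretation consisting of the atoms that $\Gamma$ makes true. A ground literal has *position* $i$ if $\ell_i$ defines its atom. It has position $\infty$ if it is undefined.

Under $\Gamma$, a ground clause is

- *true* if one of its literals is true,
- *false* if all its literals are false,
- *unit* if one literal is undefined and all the others are false,
- *assertive* if it is false and exactly one literal has a position at or after the last decision.

The last notion is used only for trails that contain a decision. A ground clause *blocks* a decision $\ell$ after $\Gamma$ if it is false under $\Gamma,\ell$ and contains two different literals falsified by $\ell$.

### 2.4 Induced Ordering

The *abstraction* of a ground literal is the pair of its position and its sign. These pairs are ordered by position first and by sign second. The *induced ordering* $<_\Gamma$ compares two ground clauses by the multisets of the abstractions of their literals, using the multiset extension. Ties are broken by a further total ordering, whose choice will not matter.

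Recall that the multiset extension of a total ordering compares the descending lists of elements lexicographically, with a proper prefix counting as smaller.

## 3 Calculus

A *state* is a triple $(\Gamma;U;s)$, where $U$ is the set of learned clauses. The indicator $s$ is $\top$ during conflict search, a triple $(C;\sigma;\pi)$ during conflict resolution, and $\mathsf{sat}$ or $\mathsf{unsat}$ at the end. We call $\operatorname{gnd}(C\sigma;\pi)$ the *conflict-set*. The initial state is $(\epsilon;\emptyset;\top)$.

Throughout, $G=\operatorname{gnd}(N\cup U)$, and $k$ is the number of decisions in $\Gamma$. In [1], $N$ and $k$ are stored in the state, and the two outcomes are encoded by special values of $k$ and $s$.

### 3.1 Rules for Conflict Search

These rules apply to a state $(\Gamma;U;\top)$.

**Propagate** appends $(L\cdot\sigma;\pi)^{C\lor L}$ to $\Gamma$. It requires that $C\lor L\in N\cup U$, that all clauses in $\operatorname{gnd}(C\sigma;\pi)$ are false, and that $\operatorname{gnd}(L\sigma;\pi)$ is a non-empty set of undefined literals.

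**Decide** appends $(L;\pi)$ to $\Gamma$. It requires that $\operatorname{gnd}(L;\pi)$ is a non-empty set of undefined literals and that no clause of $G$ blocks the decision. Optionally, the atom of $L$ must be an instance of an atom in $N$.

**Conflict** sets $s=(C;\sigma;\pi)$. It requires that $\bot\ne C\in N\cup U$ and that $\operatorname{gnd}(C\sigma;\pi)$ is a non-empty set of false clauses.

**Success** sets $s=\mathsf{sat}$ if $I_\Gamma\models N$.

**Failure** sets $s=\mathsf{unsat}$ if $\bot\in N\cup U$.

We may always take $\sigma$ ground and $\pi=\top$. Hence *Propagate* is applicable iff some clause of $G$ is unit. Likewise, *Conflict* or *Failure* is applicable iff some clause of $G$ is false.

### 3.2 Rules for Conflict Resolution

In the first three rules, $\ell=(L'\cdot\sigma';\pi')$ is the last assignment of the trail, renamed apart from $s$.

**Skip** removes $\ell$ from the trail, where $s=(C;\sigma;\pi)$. It requires that $\ell$ is deduced, and that there is no $L\in C$ for which $\eta=\operatorname{mgu}(L\sigma,\neg L'\sigma')$ exists with $(\pi\land\pi')\eta$ solvable.

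**Resolve** changes the indicator by

$$(C\lor L;\sigma;\pi)\;\Rightarrow\;((C\lor C')\eta_0;\,\sigma^*;\,(\pi\land\pi')\eta).$$

It requires that $\ell$ has the reason $C'\lor L'$, that $\eta=\operatorname{mgu}(L\sigma,\neg L'\sigma')$ exists, and that $(\pi\land\pi')\eta$ is solvable. If $k>0$, the conflict-set must contain no assertive clause. Here $\eta_0=\operatorname{mgu}(L,\neg L')$ and $\eta_0\sigma^*=\sigma\sigma'\eta$.

**Factorize** changes the indicator by

$$(C\lor K\lor L;\sigma;\pi)\;\Rightarrow\;((C\lor K)\eta_0;\,\sigma^*;\,\pi\eta).$$

It requires that $\eta=\operatorname{mgu}(K\sigma,L\sigma,\neg L'\sigma')$ exists and that $(\pi\land\pi')\eta$ is solvable. Here $\eta_0=\operatorname{mgu}(K,L)$ and $\eta_0\sigma^*=\sigma\eta$. (The rule as printed in [1] omits the negation of $L'\sigma'$, which its examples use.)

**Backjump** goes from $(\Gamma;U;(C;\sigma;\pi))$ to $(\Gamma';U\cup\{C\};\top)$, where $\Gamma'$ is a prefix of $\Gamma$. We say that $C$ is *learned*. One of the following must hold:

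1. $k=0$ and $C=\bot$.
2. $k>0$ and the conflict-set contains an assertive clause.
3. $\Gamma$ ends in a decision, the conflict-set contains no assertive clause, and *Factorize* is not applicable.

In cases 2 and 3, no instance of $C$ may be false under $\Gamma'$.

Next, we translate the unification conditions to the ground level. An occurrence $L$ in the conflict clause is *active* if $\ell$ falsifies $L\sigma\delta$ for some solution $\delta$ of $\pi$.

**Lemma 3.1.**

(a) Let $\ell$ be deduced. *Skip* is applicable iff no occurrence is active. *Resolve* is applicable to $L$ iff $L$ is active and either $k=0$ or the conflict-set has no assertive clause.

(b) *Factorize* is applicable iff some clause of the conflict-set contains two copies of a literal falsified by $\ell$. The occurrence $L$ that it removes is active.

(c) After *Resolve* or *Factorize*, the conflict-set is non-empty. Its clause for a solution $\delta$ arises from the old clause for the solution $\eta\delta$ by deleting the literal at $L$. *Factorize* thereby deletes a duplicate. *Resolve* also adds the literals of a clause in $\operatorname{gnd}(C'\sigma';\pi')$.

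**Proof:** The grounding unifiers of the literals in question are the substitutions $\eta\delta$ with $\delta$ grounding. So $\eta$ exists with $(\pi\land\pi')\eta$ solvable iff some solution of $\pi\land\pi'$ unifies these literals. Since $\ell$ and $s$ share no variables, solutions of $\pi$ and $\pi'$ can be chosen independently. This gives (a) and (b).

For (c), the new constraint is solvable by the side condition. If $\delta$ solves it, then $\eta\delta$ solves $\pi$, and for *Resolve* also $\pi'$. The new clause is $(C\sigma\lor C'\sigma')\eta\delta$ for *Resolve*. It is $(C\lor K)\sigma\eta\delta$ for *Factorize*, where $K\sigma\eta=L\sigma\eta$. **Qed.**

## 4 Soundness

**Definition 4.1.** A state $(\Gamma;U;s)$ is *sound* if the following hold.

- **(S1)** Each $\ell_i$ meets the conditions of *Propagate* or *Decide*, according to its kind, with respect to $\Gamma_{i-1}$ and $N\cup U$.
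- **(S2)** $N\models U$. Moreover, $s=\mathsf{sat}$ implies $I_\Gamma\models N$, and $s=\mathsf{unsat}$ implies $\bot\in N\cup U$.
- **(S3)** If $s=(C;\sigma;\pi)$, then $N\models C$, and the conflict-set is a non-empty set of clauses false under $\Gamma$.

The initial state is sound. By (S2), the outcome of a sound final state is correct.

**Lemma 4.2.** Every rule preserves soundness.

**Proof:** The rules for conflict search do so by their side conditions and $N\models U$. By Lemma 3.1(a), the assignment removed by *Skip* falsifies no literal in the conflict-set.

*Resolve* and *Factorize* derive a resolvent and a factor of consequences of $N$. Their new conflict-set is non-empty and false by Lemma 3.1(c), since the literals added by *Resolve* are false by (S1).

*Backjump* preserves (S2) because $N\models C$. It could violate (S1) only if an instance of $C$ blocked a remaining decision. In case 1 there is no decision, and in the other cases no instance of $C$ is false under $\Gamma'$. **Qed.**

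## 5 Regular Runs

**Definition 5.1.** A sound state is *regular* if the following hold.

- **(R1)** No clause of $G$ is false under a proper prefix of $\Gamma$.
- **(R2)** If $\ell_i$ is a decision, no clause of $G$ is unit under $\Gamma_{i-1}$.

These are the conditions of [1] in ground form: no conflict has been passed over, and *Propagate* was exhausted before each decision. A sound state with an empty trail is regular.

**Definition 5.2.** A *regular run* is a sequence of rule applications that starts in a regular state and obeys the following strategy.

- In conflict search, the order of priority is *Failure* and *Success*, then *Conflict*, *Propagate*, *Decide*. Alternatively, *Success* may come last.
- In conflict resolution, *Backjump* has priority, and it must lead to a state satisfying (R1) and (R2).

**Lemma 5.3.** All states of a regular run are regular.

**Proof:** They are sound by Lemma 4.2. The trail is extended only when no clause of $G$ is false, and it is extended by a decision only when no clause of $G$ is unit. *Backjump* preserves (R1) and (R2) by definition. The other rules keep $G$ and keep or shorten the trail. **Qed.**

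## 6 Redundancy

**Definition 6.1.** A ground clause $E$ is *redundant* with respect to $G$ and $<_\Gamma$ if $E\in G$ or $E$ follows from clauses of $G$ that are smaller than $E$. A clause is redundant with respect to $N\cup U$ and $<_\Gamma$ if all its ground instances are.

For this section, consider a regular run that applies *Conflict* in the state $(\Gamma;U;\top)$, and whose next *Backjump* learns $C$. Let $n$ be the length of $\Gamma$. We have $n\ge1$, because some non-empty clause is false. Let $m$ be the position of the last decision, with $m=0$ if there is none. The steps between *Conflict* and *Backjump* change neither $U$ nor $m$.

**Definition 6.2.** For a ground clause $D$ that is false under $\Gamma$, list the positions of its literals in descending order, with repetitions, and pad the list with zeros. The pair of the first two entries is $\operatorname{rank}(D)$. Ranks are compared lexicographically.

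First, we show that no false clause of $G$ has a rank below $(n,m)$.

**Lemma 6.3.** Let $D$ be false under $\Gamma$ with $\operatorname{rank}(D)<(n,m)$. Then $D$ is false under $\Gamma_{n-1}$, or $m\ge1$ and $D$ is unit under $\Gamma_{m-1}$. In particular, $D\notin G$.

**Proof:** Let $\operatorname{rank}(D)=(p,q)$. If $p<n$, then $D$ is false under $\Gamma_{n-1}$. Otherwise $p=n\ge m>q$, so one literal of $D$ is undefined under $\Gamma_{m-1}$ and the others are false. For clauses of $G$, (R1) and (R2) exclude these two alternatives. **Qed.**

Next, we show that the learned clause has an instance below this threshold.

**Lemma 6.4.** Some instance $E$ of $C$ is false under $\Gamma$ and has $\operatorname{rank}(E)<(n,m)$.

**Proof:** We take $E$ from the conflict-set to which *Backjump* is applied. By (S3), this set is non-empty and false under a prefix of $\Gamma$. Write $\operatorname{rank}(E)=(p,q)$. Since $p\le n$, it suffices to obtain $p<n$ or $q<m$.

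In case 1 of *Backjump*, $p=0$. In case 2, we choose $E$ assertive, and then $q<m$. In case 3, the current trail is $\Gamma_m$, so $p\le m$, and we are done unless $m=n$.

So suppose that $m=n$ in case 3. Then $\Gamma$ ends in a decision, and only *Factorize* can have been applied since *Conflict*. By Lemma 3.1(c), $E$ has the same set of literals as a clause of $G$. That clause does not block $\ell_n$ by (S1), so $E$ does not have two different literals at position $n$. Nor does it have two equal ones, by Lemma 3.1(b), because *Factorize* is not applicable. Hence $q<m$. **Qed.**

**Theorem 6.5 (Non-Redundant Clause Learning).** The learned clause $C$ is not redundant with respect to $N\cup U$ and $<_\Gamma$.

**Proof:** Take $E$ from Lemma 6.4, and let $D\in G$ with $D\le_\Gamma E$. No position in $D$ exceeds the largest position in $E$, so all literals of $D$ are defined.

Suppose $D$ is false. False literals at the same position have the same sign, so the abstractions of $D$ and $E$ compare as their descending lists of positions do. Thus $\operatorname{rank}(D)\le\operatorname{rank}(E)<(n,m)$, contrary to Lemma 6.3.

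Therefore $I_\Gamma$ satisfies every $D\in G$ with $D\le_\Gamma E$, while it falsifies $E$. So $E$ is neither in $G$ nor a consequence of smaller clauses of $G$. **Qed.**

The second component of the rank is needed, as the next example shows.

**Example 6.6.** Let $N=\{Q\lor P(x),\ \neg P(y)\lor\neg P(z)\}$ over the constants $a,b$. Deciding $\neg Q$ and propagating $P(x)$ gives a trail with $(n,m)=(2,1)$. All instances of the second clause are now false, with rank $(2,2)$. After *Conflict*, one *Factorize* step yields $\neg P(y)$, which is learned by case 2 of *Backjump*. Its instances have rank $(2,0)$. They lie below the threshold, although each still contains a literal falsified by the last assignment.

## 7 Termination and Completeness

In this section, we exclude runs that *start* in a conflict state with clause $\bot$ and $k>0$. The definitions of [1] formally admit such a start, but *Backjump* never becomes applicable, so the run gets stuck. Every other regular starting state is allowed.

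**Proposition 7.1.** A regular run can be continued unless $s$ is $\mathsf{sat}$ or $\mathsf{unsat}$.

**Proof:** In conflict search, either *Success* applies or $I_\Gamma$ falsifies some $D\in\operatorname{gnd}(N)$. In the latter case, no literal of $D$ is true under $\Gamma$. If $D$ is false under $\Gamma$, then *Conflict* or *Failure* applies. Otherwise $D$ has an undefined literal $K$. The decision $(K;\top)$ falsifies only one literal, so it is not blocked and *Decide* applies.

In conflict resolution, the conflict clause is never $\bot$ while $k>0$. Indeed, only *Resolve* can produce $\bot$, and only from a clause consisting of one active literal. For $k>0$, that conflict-set contains an assertive clause, which forbids *Resolve*.

Hence, if the conflict clause is $\bot$, case 1 of *Backjump* applies with $\Gamma'=\epsilon$. Otherwise the trail is non-empty by (S3). No instance of the conflict clause is false under $\epsilon$, so $\Gamma'=\epsilon$ is again a permitted target. If $k>0$ and the conflict-set contains an assertive clause, case 2 applies. If not, consider the last assignment. For a decision, *Factorize* or case 3 applies. For a deduced literal, *Skip* or *Resolve* applies by Lemma 3.1(a). **Qed.**

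**Lemma 7.2.** Each phase of conflict search and each phase of conflict resolution is finite.

**Proof:** *Propagate* and *Decide* each define a new atom, so a search phase has at most $h+1$ steps.

In conflict resolution, *Skip* shortens the trail. *Resolve* and *Factorize* keep the trail and remove an active occurrence. By Lemma 3.1(c), they make no inactive occurrence active. The occurrences added by *Resolve* are inactive, since by (S1) their instances are falsified before the last assignment. So the pair of the trail length and the number of active occurrences decreases lexicographically. **Qed.**

**Lemma 7.3.** In a regular run, at most $2\cdot3^h$ applications of *Conflict* are followed by a *Backjump*.

**Proof:** Whether a ground clause is false or unit under a trail depends only on the partial truth assignment given by that trail. There are $3^h$ partial truth assignments.

Consider one such conflict, in the notation of Section 6. Learning $C$ adds the clause $E$ of Lemma 6.4 to $G$. By Lemma 6.3, (R1) and (R2), this gives $\Gamma_{n-1}$ its first false clause in $G$, or it gives $\Gamma_{m-1}$ its first unit clause in $G$. Since $G$ only grows, each of these two events happens at most once per partial truth assignment. **Qed.**

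**Corollary 7.4 (Decision Procedure).** Every regular run is finite. A maximal one ends in $\mathsf{sat}$ with $I_\Gamma\models N$ if $N$ is satisfiable, and in $\mathsf{unsat}$ otherwise.

**Proof:** By Lemma 7.2, an infinite run would contain infinitely many conflicts that end in *Backjump*, contrary to Lemma 7.3. A maximal run ends in $\mathsf{sat}$ or $\mathsf{unsat}$ by Proposition 7.1. The outcome is correct by Lemma 4.2. **Qed.**

All side conditions can be checked on finitely many ground instances, so the procedure is effective.

## 8 Related Work

The calculus, the induced ordering, the soundness and regularity conditions, and the statements of Theorem 6.5 and Corollary 7.4 are due to Alagi and Weidenbach [1]. Lemmas 4.2 and 5.3 and Proposition 7.1 follow their routine arguments.

Their proof of non-redundancy compares the learned clause with a false known clause, using the last assignment in one case and the number of top-level literals in the others. The rank combines these two comparisons. With it, the invariants of [1, Lemma 5.4] are not needed, and only the last paragraph of Lemma 6.4 looks at the steps that led to the learned clause. We also avoid the ordering on sets of ground clauses in [1, Lemma 7.3] and Higman's Lemma in [1, Lemma 7.4].

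Refuting redundancy with a candidate model that satisfies all smaller clauses is standard in ordered resolution [3]. Weidenbach [14] proved non-redundancy for propositional CDCL. The argument was then used for SCL [10], SCL(T) [8] and SCL(FOL) [9], verified in Isabelle/HOL [7], and recently used for ICLF by Briefs and Weidenbach [6].

The proofs in [6, 8, 9] are the shortest we know. They concern ground trails and strategies under which no conflict directly follows a decision. There, the last trail literal is eliminated from the conflict clause before learning, which in our terms is the case $p<n$. NRCL does not have this property, as Example 6.6 shows. The second component of the rank covers the remaining conflicts within the same comparison.

That an asserting clause enables a new propagation is the idea of *empowerment* of Pipatsrisawat and Darwiche [13], and it is closely related to *absorption* in Atserias, Fichte and Thurley [2]. The verified CDCL of Blanchette et al. [4] shows in a similar way that no clause is learned twice. The second alternative in Lemma 6.3 is a version of this idea. Attention to two literals per clause is familiar from the watched literal scheme [12].

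An exponential bound on the number of learned clauses is known for SCL(T) [8], where it is obtained by counting ground clauses. In NRCL, a learned instance may differ from a known clause only in the multiplicities of its literals, so Lemma 7.3 counts partial truth assignments. For background on CDCL, see [5].

## 9 Conclusion

In this paper, we derived both parts of the main result on NRCL from one fact: the learned clause has a false instance of rank below $(n,m)$, and no known clause has one. Comparing ranks gives non-redundancy. Counting the partial truth assignments that gain a false or a unit clause gives termination with an explicit bound. The two arguments are independent of each other. Neither depends on the syntax of the constraints or on which regular state *Backjump* returns to.
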